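\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Loss}{\textsc{Loss}}
\newcommand{\Opt}{\textsc{Opt}}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title{Exactly Truthful Dynamic Reserve Prices:\\ Learning from Bids at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exactly Truthful Dynamic Reserve Prices}
\institute{}
\maketitle

\begin{abstract}
A seller who runs repeated second price auctions would like to learn her reserve price from past bids, but the bidders know that they will face the price she learns. For bidders with persistent valuations, Kanoria and Nazerzadeh gave an approximately incentive compatible mechanism that distinguishes two known, well separated distributions. We ask whether a common reserve can be learned with exact incentive compatibility when nothing is known about the distribution except regularity. Suppose that each of $n$ bidders takes part in each of $T$ auctions with probability $\alpha$. If $\alpha T\ge1+\gamma$ for a fixed $\gamma>0$, we give an ex-post incentive compatible mechanism that loses only a fraction $O(1/(n\alpha+n^{1/3}))$ of the optimal revenue, and we show that this order is best possible. The condition on the horizon is sharp: if $\alpha T\le1$, no ex-post incentive compatible mechanism has a better worst-case guarantee than the auction with no reserve.
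\end{abstract}

\section{Introduction}

Advertising exchanges sell streams of similar impressions to the same advertisers, often with only a few advertisers competing for each one. In such thin second price auctions, much of the revenue comes from the reserve price. The right reserve depends on the distribution of the valuations, and the seller's evidence about that distribution consists of past bids. An advertiser who expects to return therefore has a reason to bid low.

Kanoria and Nazerzadeh~\cite{KN14} study this problem with $n$ bidders who keep their valuations for $T$ rounds and participate at random. The distribution is one of two known distributions, $F_L$ or $F_H$, and their mechanism raises the reserve when it sees bids that are rare under $F_L$. If the two distributions are well separated and $n$ and $T$ are large enough, truthful bidding is an $\eps$-equilibrium and the revenue is within $\eps$ per round of optimal.

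We strengthen the incentive guarantee and remove the distributional assumptions other than regularity. Our mechanism is \emph{exactly} incentive compatible, even for a bidder who knows all the valuations. It needs no list of candidate distributions, no separation, and no bound on the valuations. Like the mechanism of~\cite{KN14}, it posts one reserve for all bidders in each round.

We also determine how much revenue must be lost. Let each bidder participate with probability $\alpha$, so that an auction has $m=n\alpha$ bidders on average. Among ex-post incentive compatible mechanisms, the smallest worst-case fraction of the optimal revenue that is lost is
\[
\Theta\Big(\frac1{m+1}\Big)\quad\text{if }\alpha T\le1,
\qquad\qquad
\Theta\Big(\frac1{m+n^{1/3}}\Big)\quad\text{if }\alpha T\ge1+\gamma,
\]
for any fixed $\gamma>0$. The first rate is attained by setting no reserve. In a thin market, the second is the best rate for learning a price from $n$ independent samples with no incentive constraints. Thus truthful learning becomes possible, at the full statistical rate, once a bidder expects to participate more than once.

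Our mechanism, the \emph{clock mechanism}, scans past bids from the lowest upward and stops shortly after the empirical revenue starts to fall. A bid then affects only those reserves that it does not exceed. In a single auction this would settle the matter. In repeated auctions it does not, since a bidder can pull the reserve down with a low bid and raise his bid later. Most of the construction serves to make that deviation unprofitable at a small cost in revenue.

\subsection{Related Work}

We begin with repeated auctions. Hummel~\cite{Hum18} shows that bidders shade their bids when the seller tries to learn their distribution. In a sequel to~\cite{KN14}, with valuations redrawn in each round, Kanoria and Nazerzadeh~\cite{KN21} find that updating a common reserve invites shading. They restore incentives with personal reserves computed from the other bidders' bids. Drutsa~\cite{Dru20} also uses personal reserves, for bidders who have fixed valuations and discount the future.

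Liu, Huang and Wang~\cite{LHW18} and Abernethy et al.~\cite{ACK19} use differential privacy to limit the incentive to misreport bounded valuations. Deng et al.~\cite{DLL20} learn a common reserve by empirical revenue maximization, for bounded or monotone hazard rate distributions. In these three papers valuations are not persistent, and truthful bidding is only approximately optimal. We know of no earlier exactly truthful mechanism that learns a near-optimal common reserve from patient repeat bidders.

In a single auction, Segal~\cite{Seg03} prices each buyer using the bids of the others. Goldberg and Hartline~\cite{GH03} show that no truthful single-price auction of a digital good is constant competitive on worst-case inputs. Loertscher and Marx~\cite{LM20} obtain asymptotically optimal prior-free clock auctions by estimating the distribution from the agents who have dropped out. We borrow that idea. We also borrow from Nissim, Smorodinsky and Tennenholtz~\cite{NST12} the idea of obtaining exact truthfulness by mixing an insensitive mechanism with a rarely used one that holds agents to their reports.

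For regular distributions and non-strategic samples, $O(\eps^{-3}\log(1/\eps))$ samples suffice to find a price that loses a fraction $\eps$ of the revenue~\cite{DRY15}, and $\Omega(\eps^{-3})$ are necessary~\cite{HMR18}. We discount the highest bids as in~\cite{DRY15}, and our first lower bound adapts the two-distribution argument of~\cite{HMR18}. Our second lower bound passes to a scale-invariant limit, a device used for prior-independent auctions by Allouah and Besbes~\cite{AB20}.

\paragraph{Organization}
Section~\ref{sec:model} gives the model. Section~\ref{sec:clock} presents the mechanism and the main theorem, and Section~\ref{sec:DIC} explains the incentive argument. Section~\ref{sec:lower} contains the lower bounds. The longer proofs are in the appendix.

\section{Model and Preliminaries}\label{sec:model}

There are $n$ agents and $T>1$ rounds, with one item for sale in each round. The valuations $v_1,\dots,v_n$ are drawn once, independently, from a distribution $F$. Agent $i$ participates in each round with probability $\alpha_i>0$, independently of everything else. We write $x_{it}$ for the indicator that he participates in round $t$, and
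\[
\alpha=\min_i\alpha_i,\qquad m=\sum_i\alpha_i .
\]
An agent's utility is the total value of the items he wins minus his payments, without discounting. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\paragraph{Information Structure}
The seller knows $n$, $T$ and the $\alpha_i$, but not $F$. The agents may know $F$. When an agent bids, he does not know who else participates in that round or who will participate later.

\paragraph{\bf Dynamic second price mechanisms}
The seller commits to a measurable rule $\Omega$ that chooses a reserve $r_t\in[0,\infty]$ from the history of the rounds before $t$. The highest bidder in round $t$ wins if his bid exceeds $r_t$, with ties between bidders broken uniformly. He pays the larger of $r_t$ and the second highest bid.

This is the model of~\cite{KN14} with three changes: the rule may randomize, it may withdraw the item ($r_t=\infty$), and a bid exactly equal to the reserve loses. Section~\ref{sec:disc} returns to the last point.

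\begin{definition}[Incentive Compatibility]
A mechanism is \emph{incentive compatible for $F$} if, for every agent and every valuation in the support of $F$, truthful bidding maximizes his expected utility when the others bid truthfully.
\end{definition}

\begin{definition}[Ex-post Incentive Compatibility]
A mechanism is \emph{ex-post incentive compatible} if the following holds for every profile of positive valuations and after every history of truthful play. If the others bid truthfully, then truthful bidding maximizes an agent's expected future utility, even among strategies that depend on all the valuations and the entire past.
\end{definition}

The second notion implies the first for every $F$. It also implies the $(\delta,\eps)$-dynamic incentive compatibility of~\cite{KN14} with $\delta=\eps=0$.

Fix the valuations and an agent $i$ whose rivals are truthful. The highest rival bid in a round has distribution function $G(y)=\prod_{j\ne i:\,v_j>y}(1-\alpha_j)$. If $i$ participates at reserve $r$, a truthful bid earns him
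\begin{equation}\label{eq:u}
u(r)=\int_{r\wedge v_i}^{v_i}G(y)\,dy
\end{equation}
in expectation in that round, and no bid earns more.

\subsection*{Benchmarks}

Let $\pi(x)=x(1-F(x))$, with $\pi(\infty)=0$. Let $v(q)$ be the valuation with $1-F(v(q))=q$, and let $R(q)=q\,v(q)$. We call $F$ \emph{regular} if it has a positive density on an interval in $[0,\infty)$, the virtual value $\varphi(x)=x-(1-F(x))/f(x)$ is nondecreasing there, and $\pi$ attains its maximum $R^\star$ at some $r^\star$. Then $R$ is concave. Put $q^\star=1-F(r^\star)$.

For a seller who knows $F$, the optimal one-round mechanism is the second price auction with reserve $r^\star$~\cite{Mye81}. Call its revenue $\Opt(F)$. As in~\cite{KN14}, the upper benchmark is $T\cdot\Opt(F)$, and we define
\[
\Loss(\Omega,F)=1-\frac{\text{expected revenue of $\Omega$ under truthful bidding}}{T\cdot\Opt(F)} .
\]
The lower benchmark is the mechanism $\Omega_0$ whose reserve is always zero.

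\begin{lemma}[Zero reserve]\label{lem:zero}
For every regular $F$, $\Loss(\Omega_0,F)\le3/(1+m)$.
\end{lemma}

\section{The Clock Mechanism}\label{sec:clock}

As a warm-up, consider the two distributions of~\cite{KN14}, with optimal reserves $r_L^\star<r_H^\star$. A threshold mechanism becomes exactly truthful if the threshold is placed \emph{at or below the lower reserve}.

Fix $\rho\le r_L^\star$ with $\Delta=|F_L(\rho)-F_H(\rho)|>0$. Such a $\rho$ exists whenever each $r_s^\star$ is the unique zero of the virtual value, as in~\cite{KN14}, and both densities are continuous at $r_L^\star$. Otherwise the two virtual values would agree at $r_L^\star$, forcing $r_H^\star=r_L^\star$.

Let the \emph{panel} be the first $k$ agents to appear, with ties broken by index. Let $Z_t$ be the fraction of the panel that has bid above $\rho$ at least once before round $t$. Post $r_H^\star$ if the panel is complete and $Z_t$ is closer to $1-F_H(\rho)$ than to $1-F_L(\rho)$. Otherwise post $r_L^\star$.

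\begin{proposition}\label{prop:two}
This mechanism is ex-post incentive compatible. Let $\delta\in(0,1)$ and $k=\lceil3\Delta^{-2}\log(4/\delta)\rceil$. If $n\ge4k$ and $T\ge\frac2\delta\lceil\frac{4k}{n\alpha}\rceil$, then under either distribution the revenue is within $\delta r_H^\star T$ of the upper benchmark.
\end{proposition}

\begin{proof}
An agent with $v_i\le\rho$ can never earn a positive utility, so let $v_i>\rho$. If $F_H(\rho)>F_L(\rho)$, truthful bidding maximizes every $Z_t$ and hence minimizes every reserve.

If $F_H(\rho)<F_L(\rho)$, the reserve never decreases. Let $t$ be the agent's first round, and let $\sigma\ge t$ be the first round in which a given deviation bids above $\rho$. The deviation earns nothing before $\sigma$ and at most $u(r_t)$ in round $\sigma$. Afterwards it faces the same reserves as truthful bidding. So it earns no more.

Let $\tau=\lceil4k/(n\alpha)\rceil$. The expected number of agents seen in $\tau$ rounds is at least $n(1-e^{-4k/n})\ge2.5k$. By the Chernoff and Hoeffding bounds, the expected number of rounds with the wrong reserve is at most $\tau+T(e^{-0.45k}+e^{-k\Delta^2/2})\le\delta T$. Each such round costs at most $r_H^\star$. \qed
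\end{proof}

The requirements on $n$ and $T$ have the same order in $\delta$ as those of~\cite{KN14}. The constants are not comparable, since $\Delta^{-2}$ replaces the inverse of an upper tail probability of $F_H$. We now turn to an arbitrary regular distribution.

\paragraph{The clock}
Put $\kappa=e^{-2m}/n$, $\Lambda=n/\kappa$ and $\theta=\kappa^2n^{-7}$. The clock takes a sample of at most $n$ bids and a parameter $\ell\in[n^{-1/3},1/2]$. It sets
\[
\eps=(\ell^2n)^{-1/3},\qquad K=\lceil\eps\ell n\rceil,\qquad\eta=\ell/100 .
\]
Let $S(x)$ be the number of sample bids exceeding $x$, and let $\psi(s)=\min\{s,2(s-K)^+\}$. Define $D(0)=0$ and, for $x>0$,
\[
D(x)=\sup_{0<y\le x}\frac yx\,\psi(S(y))-(1+\eps)\,\psi(S(x)).
\]
Thus $D(x)$ measures, in numbers of bidders, how far the empirical revenue at $x$ has fallen below its earlier peak. Define a hazard $h$ and a measure $\mu$ by
\[
h(x)=\theta e^{\eta D(x)}\,\one\{D(x)>10\},\qquad
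\mu(B)=\sum_{\text{sample bids }y\in B}h(y)+\Lambda\int_Bh(x)\frac{dx}x .
\]
The \emph{clock price} is $\inf\{x:\mu[0,x]\ge\xi\}$, where $\xi$ is a fresh exponential variable of mean one and $\inf\emptyset=\infty$.

\paragraph{The schedule}
Let $\gamma\in(0,1]$ and $\alpha T\ge1+\gamma$. Put $t_0=\lceil(1+m)n^{-1/3}/\alpha\rceil$. If $\alpha t_0>\gamma/2$, or if $n$ is below a sufficiently large absolute constant, the mechanism is $\Omega_0$. Otherwise let $t_j=2^jt_0$, and let $J$ be the largest index with $\alpha t_J\le\gamma/2$.

Throughout \emph{epoch $j$} the reserve is the clock price with $\ell=\alpha t_j$, computed from the first bids of the agents seen in rounds $1,\dots,t_j$. A \emph{free} round is one scheduled to have reserve zero. The \textbf{clock mechanism} runs as follows.
\begin{enumerate}
\item Rounds $1,\dots,t_0$ are free. For $0\le j<J$, epoch $j$ consists of rounds $t_j+1,\dots,t_{j+1}$.
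\item After round $t_J$ a coin is tossed. With probability $1-n^{-1/3}$, epoch $J$ runs until round $T-t_0$, and the last $t_0$ rounds are free.
\item With the remaining probability there is an \emph{audit}. Rounds $t_J+1,\dots,2t_J$ have reserve $a$, and all later rounds are free. To choose $a$, pick one of the $n$ agents uniformly. If he has not been seen, $a=\infty$. Otherwise $a$ is his first bid times $e^Z$, with $Z$ uniform on $[0,2\log n]$.
\item If an agent ever submits a bid different from his first bid, all later reserves are $\infty$.
\end{enumerate}
Rule 4 is never triggered by truthful agents.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1]$ and $\alpha T\ge1+\gamma$. Suppose that the $\alpha_i$ are all equal or all at most $1/2$. Then the clock mechanism $\Omega$ is ex-post incentive compatible, and for every regular $F$,
\[
\Loss(\Omega,F)\le\frac{C}{\gamma\,(m+n^{1/3})} .
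\]
\end{theorem}

In particular, $C\delta^{-3}$ agents and $2/\alpha$ rounds suffice for a fraction $1-\delta$ of the optimal revenue, whatever the regular distribution.

\section{Dynamic Incentive Compatibility}\label{sec:DIC}

A first bid of $b$ affects the distribution of later reserves only on $[b,\infty)$, so overbidding is useless. An agent who underbids can exploit the reserves he has affected only by changing his bid. By rule 4 he can do so once, whereas a truthful agent profits from these reserves every time he participates. We must show that one purchase at a manipulated price is worth no more than repeated purchases at the honest price. The following lemma bounds the effect of the manipulation.

\begin{lemma}[Stability]\label{lem:stable}
Fix an epoch, the participation in rounds $1,\dots,t_J$, an agent in the epoch's sample, and the first bids of the others. Let $r$ and $a$ be the clock price and the audit price when the agent's first bid is $v$. Let $r'$ be the clock price when it is $b<v$. If $x\ge b$ and $e^\kappa x<v$, then
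\[
\Pr(b\le r'\le x)\le e^{5\eta}\Pr(b\le r\le e^\kappa x)+n^{-2}\Pr(b\le a\le e^\kappa x).
\]
\end{lemma}

The lemma leaves the deviator three small advantages, and each is paid for separately. The factor $e^{5\eta}$ is offset by the repeat purchases he gives up. The shift $e^\kappa$ is offset by the final free rounds, which he loses if he changes his bid. The last term arises because a single bid can switch the hazard on, and it is offset by what he loses in an audit.

The audit must itself be immune to manipulation. It is, because the free rounds after it are worth at least as much as any single purchase. This is the step that needs $\alpha T>1$.

\section{Lower Bounds}\label{sec:lower}

The rate in Theorem~\ref{thm:main} cannot be improved, however long the horizon and even under the weaker notion of incentive compatibility.

\begin{theorem}\label{thm:lower}
For all $n$, $T$ and $(\alpha_i)$ there are two regular distributions such that every mechanism that is incentive compatible for both has loss at least $c/(m+n^{1/3})$ on one of them. There is also a regular $F$ with bounded support such that $\Loss(\Omega_0,F)\ge c/(1+m)$.
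\end{theorem}

One might expect learning to be easiest when agents rarely return, since they then have little to gain from manipulation. For exact ex-post incentives the opposite is true, because they also have little to lose.

\begin{theorem}[No learning on short horizons]\label{thm:short}
Suppose $\alpha_iT\le1$ for all $i$, and let $\Omega$ be ex-post incentive compatible. Let $F$ be regular with bounded support, and let $F^{(s)}$ be $F$ with valuations multiplied by $2^s$. Then
\[
\sup_{s\in\mathbb N}\Loss(\Omega,F^{(s)})\ge\Loss(\Omega_0,F).
\]
\end{theorem}

Lemma~\ref{lem:zero} and Theorems~\ref{thm:main}--\ref{thm:short} together give the rates announced in the introduction.

\begin{corollary}
Let $\alpha_i=\alpha$ for all $i$. The infimum of $\sup_F\Loss(\Omega,F)$ over ex-post incentive compatible $\Omega$, where $F$ ranges over the regular distributions, is $\Theta(1/(m+1))$ if $\alpha T\le1$. For each fixed $\gamma>0$, it is $\Theta(1/(m+n^{1/3}))$ if $\alpha T\ge1+\gamma$.
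\end{corollary}

\section{Discussion}\label{sec:disc}

\subsubsection*{Bids Equal to the Reserve}
The clock may stop exactly at a past bid, and our convention excludes that bidder. If a bid equal to the reserve wins, as in~\cite{KN14}, multiply every clock and audit price by $e^\zeta$ for some $\zeta>0$. The incentive proof then applies with $u(e^\zeta\,\cdot)$ in place of $u$, so the mechanism remains exactly truthful. For each fixed $F$, its revenue tends to that in Theorem~\ref{thm:main} as $\zeta\to0$, because $\pi$ is bounded and continuous. Thus the convention is needed only for uniformity in $F$.

\subsubsection*{Persistent Valuations}
The clock mechanism treats a changed bid as proof of a deviation. It therefore relies on constant valuations and on the seller's commitment to rule 4. The mechanism of Proposition~\ref{prop:two} uses neither threats nor randomization.

\section{Conclusion}

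A common reserve can be learned from the bids of patient agents with exact incentive compatibility, for all regular distributions and at the optimal rate. For ex-post incentives, the threshold is one expected participation per agent.

Some questions remain. We have not determined the optimal loss for $\alpha T\le1$ under the weaker, Bayesian, notion of incentive compatibility, or the exact dependence on $\gamma$ as $\gamma\to0$. Theorem~\ref{thm:main} does not cover unequal participation probabilities of which some exceed $1/2$. It would also be interesting to allow valuations that change over time.

\begin{thebibliography}{99}
\bibitem{ACK19} J. Abernethy, R. Cummings, B. Kumar, J. Morgenstern, S. Taggart. Learning auctions with robust incentive guarantees. \emph{NeurIPS}, 2019.
\bibitem{AB20} A. Allouah, O. Besbes. Prior-independent optimal auctions. \emph{Management Science} 66, 2020.
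\bibitem{BK96} J. Bulow, P. Klemperer. Auctions versus negotiations. \emph{American Economic Review} 86, 1996.
\bibitem{DLL20} X. Deng, R. Lavi, T. Lin, Q. Qi, W. Wang, X. Yan. A game-theoretic analysis of the empirical revenue maximization algorithm with endogenous sampling. \emph{NeurIPS}, 2020.
\bibitem{DRY15} P. Dhangwatnotai, T. Roughgarden, Q. Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior} 91, 2015.
\bibitem{Dru20} A. Drutsa. Reserve pricing in repeated second-price auctions with strategic bidders. arXiv:1906.09331.
\bibitem{GH03} A. Goldberg, J. Hartline. Envy-free auctions for digital goods. \emph{ACM EC}, 2003.
\bibitem{HMR18} Z. Huang, Y. Mansour, T. Roughgarden. Making the most of your samples. \emph{SIAM Journal on Computing} 47, 2018.
\bibitem{Hum18} P. Hummel. Reserve prices in repeated auctions. \emph{International Journal of Game Theory} 47, 2018.
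\bibitem{KN14} Y. Kanoria, H. Nazerzadeh. Dynamic reserve prices for repeated auctions: learning from bids. arXiv:2002.07331. Abstract in \emph{WINE}, 2014.
\bibitem{KN21} Y. Kanoria, H. Nazerzadeh. Incentive-compatible learning of reserve prices for repeated auctions. \emph{Operations Research} 69, 2021.
\bibitem{LHW18} J. Liu, Z. Huang, X. Wang. Learning optimal reserve price against non-myopic bidders. \emph{NeurIPS}, 2018.
\bibitem{LM20} S. Loertscher, L. Marx. Asymptotically optimal prior-free clock auctions. \emph{Journal of Economic Theory} 187, 2020.
\bibitem{Mye81} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
\bibitem{NST12} K. Nissim, R. Smorodinsky, M. Tennenholtz. Approximately optimal mechanism design via differential privacy. \emph{ITCS}, 2012.
\bibitem{Seg03} I. Segal. Optimal pricing mechanisms with unknown demand. \emph{American Economic Review} 93, 2003.
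\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}

Since $m\ge n\alpha$, we have $t_0\ge n^{2/3}$ and $\alpha t_0\le2(1+m)n^{-1/3}$. If the mechanism is $\Omega_0$, then $1+m\ge c\gamma n^{1/3}$, and Lemma~\ref{lem:zero} proves the theorem.

So assume that $n$ is large and $\alpha t_0\le\gamma/2$. Then $1+m\le n^{1/3}/2$, and all $\alpha_i\le1/2$ under either hypothesis. Also $T-2t_J\ge1/\alpha\ge2t_J$, so every epoch $j$ has at least $t_j$ rounds. There are at most $n$ epochs. In each of them $\ell\ge(1+m)n^{-1/3}$, which gives $1/\eps\ge\max\{1+m,n^{1/9}\}$. We will use
\begin{equation}\label{eq:param}
K\ge\frac1{\ell\eps^2},\qquad\log(n/\theta)=4m+10\log n\le\frac C\eps .
\end{equation}

We also use four properties of the clock. They remain true if a bid equals $\infty$.
\begin{description}
\item[(D1)] Changing a bid from $v$ to $b$ leaves $\mu$ unchanged on $[0,b\wedge v)$.
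\item[(D2)] Changing one bid changes $D$ by at most $4$ everywhere.
\item[(D3)] If $D(x)>1$, there is a largest sample bid $y\le x$, and it satisfies $D(y)\ge D(x)$ and $x<ny$.
\item[(D4)] $D(x')\ge D(x)-1$ whenever $x\le x'\le e^\kappa x$.
\end{description}
Property (D1) is immediate. For (D2), $\psi$ is nondecreasing and $2$-Lipschitz, and $S$ moves by at most one, in the same direction everywhere. For (D3), $S$ is constant on $[y,x]$, so the supremum defining $D(x)$ comes from prices below $y$ and is at most $ny/x$. For (D4), the supremum falls by at most $n\kappa\le1$, and $S(x')\le S(x)$.

\subsection{Incentives}

Fix the valuations and an agent $i$ with valuation $v$, and let the others bid truthfully. The \emph{scheduled} reserves are those given by rules 1--3. They depend on $i$ only through the round and the amount of his first bid. After a truthful first bid, it is therefore optimal to continue truthfully.

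So condition on the history up to his first round $t$, and consider a strategy whose first bid is $b$. Let $r_s'$ and $r_s$ be the scheduled reserves after first bids $b$ and $v$. By (D1) and the definition of the audit, they have the same law on $[0,b\wedge v)$. Since $u$ vanishes on $[v,\infty]$, nothing is gained if $b\ge v$. Nothing is gained if $t>t_J$ either. Assume $b<v$ and $t\le t_J$.

Let $w_s=u(r'_s)$ if round $s$ is free or $r_s'<b$, and let $w_s=0$ otherwise. Put $B=u(r_t)+\alpha_i\sum_{s>t}\E w_s$. Truthful bidding earns exactly
\begin{equation}\label{eq:truth}
B+\alpha_i\sum_{s>t}\E\big[u(r_s);\ r_s\ge b,\ s\text{ not free}\big].
\end{equation}

Let $\sigma$ be the first round in which the deviation bids something other than $b$. In conditional expectation it earns at most $x_{is}w_s$ in each round $t<s<\sigma$, at most $u(r'_\sigma)$ in round $\sigma$, and nothing later. Its utility is thus at most $B+\E[\Phi;\sigma\le T]$, where
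\[
\Phi=u(r_\sigma')-w_\sigma-\E\Big[\sum_{s>\sigma}x_{is}w_s\ \Big|\ \text{history at }\sigma\Big].
\]
If $\sigma$ is free or $r'_\sigma<b$, then $\Phi\le0$. If $\sigma$ is an audit round, at least $1/\alpha$ free rounds follow, so $\Phi\le u(r'_\sigma)-u(0)\le0$.

Otherwise $\sigma$ lies in an epoch, and at least $t_0$ free rounds follow. By \eqref{eq:u}, $u(0)\ge e^{-2m}v$, and for every $r$,
\[
u(r)-u(e^\kappa r)\le2\kappa v\le\frac2n\,u(0)\le\alpha t_0\,u(0).
\]
Hence $\Phi\le u(e^\kappa r'_\sigma)\one\{r'_\sigma\ge b\}$ in this case.

We now compare $\E[\Phi;\sigma\le T]$ with the sum in \eqref{eq:truth}, one epoch at a time. An epoch already under way at time $t$ has a reserve that does not depend on $b$. It contributes no more to the former than to the latter.

Consider a later epoch $j$ with $L$ rounds and clock prices $r'$ and $r$. The agent participates in it with probability $p=1-(1-\alpha_i)^L$, independently of its price, and
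\[
\frac p{\alpha_iL}=\frac1L\sum_{s=0}^{L-1}(1-\alpha_i)^s\le\frac1{t_j}\sum_{s=0}^{t_j-1}\Big(1-\frac{\alpha s}2\Big)\le1-\frac\ell8\le e^{-5\eta}.
\]
By \eqref{eq:u} and Lemma~\ref{lem:stable}, averaged over participation,
\begin{align*}
\E[u(e^\kappa r');r'\ge b]&=\int_0^vG(y)\Pr(b\le r'\le e^{-\kappa}y)\,dy\\
&\le e^{5\eta}\,\E[u(r);r\ge b]+n^{-2}\,\E[u(a);a\ge b].
\end{align*}
Given that the epoch is run, it therefore contributes at most
\[
\alpha_iL\,\E[u(r);r\ge b]+n^{-2}\,\E[u(a);a\ge b]
\]
to $\E[\Phi;\sigma\le T]$. The first term is its contribution to \eqref{eq:truth}. The second terms add up, over all epochs, to at most $n^{-1}\E[u(a);a\ge b]$. The audit rounds contribute
\[
n^{-1/3}\alpha_it_J\,\E[u(a);a\ge b]\ge n^{-2/3}\,\E[u(a);a\ge b]
\]
to \eqref{eq:truth}. So the deviation earns no more than truthful bidding.

\subsection{Revenue}

For $g\in(0,1)$, the set $I_g=\{x:\pi(x)\ge(1-g)R^\star\}$ is an interval containing $r^\star$. Let $x_g=\sup I_g\le\infty$ and $q_g=1-F(x_g)$. Fix an epoch with clock price $r$, and an agent $i$. Let $r^i$ be the clock price, with the same $\xi$, when the bid of $i$ is replaced by $\infty$ if it is in the sample.

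\begin{lemma}[Accuracy]\label{lem:acc}
Under truthful bidding, $\Pr(r^i\notin I_g)\le C\eps^2/g^2$.
\end{lemma}

Fix a round of the epoch. Let $Y$ be the highest valuation of a participating rival of $i$, or zero if there is none, and let $m'=m-\alpha_i$. By (D1), $r<v_i$ if and only if $r^i<v_i$, and then $r=r^i$. Since $(r^i,Y)$ is independent of $v_i$, the expected payment of $i$ is $\alpha_i\E\pi(r^i\vee Y)$. In the benchmark it is $\alpha_i\E\pi(r^\star\vee Y)$. From $\pi(x)=R^\star\int_0^1\one\{x\in I_g\}\,dg$ we get
\begin{align}
\E\pi(r^\star\vee Y)&=R^\star\int_0^1\prod_{j\ne i}(1-\alpha_jq_g)\,dg\ge R^\star\int_0^1e^{-2m'q_g}\,dg,\label{eq:bench}\\
\E\pi(r^\star\vee Y)-\E\pi(r^i\vee Y)&\le R^\star\int_0^1\Pr(r^i\notin I_g,\ Y\le x_g)\,dg.\label{eq:gap}
\end{align}

Let $P_g\in[0,1]$ be the probability of $Y\le x_g$ given the valuations and $r^i$. Then $\E P_g^4\le\E P_g\le e^{-m'q_g}$. By H\"older's inequality and Lemma~\ref{lem:acc}, the integrand in \eqref{eq:gap} is at most
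\[
\min\{1,C\eps^2/g^2\}^{3/4}\,e^{-m'q_g/4}.
\]
The first factor is nonincreasing in $g$ and has integral at most $C\eps$. The second is nondecreasing. By Chebyshev's integral inequality, \eqref{eq:gap} is at most $C\eps R^\star\int_0^1e^{-m'q_g/4}\,dg$.

Concavity gives $R(q/8)\ge R(q)/8$, so $q_{g'}\le q_g/8$ when $1-g'=(1-g)/8$. This change of variable shows that
\[
\int_0^1e^{-m'q_g/4}\,dg\le8\int_0^1e^{-2m'q_g}\,dg .
\]
Comparing with \eqref{eq:bench} and summing over $i$, each round of the epoch loses at most $C\eps\,\Opt(F)$.

Write $\ell_j=\alpha t_j$. Epoch $j<J$ takes a fraction at most $\ell_j$ of the horizon, and $\ell_J>\gamma/4$. Apply Lemma~\ref{lem:zero} to the first and last $t_0$ rounds, and count an audit as a total loss. This gives
\[
\Loss(\Omega,F)\le\frac{6\ell_0}{1+m}+n^{-1/3}+C\sum_{j<J}\ell_j^{1/3}n^{-1/3}+C\gamma^{-2/3}n^{-1/3}\le\frac{C}{\gamma n^{1/3}} .
\]
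Since $m\le n^{1/3}$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:lower}}

Let $A\ge4$. Define $F_0$ and $F_1$ on $[0,3A]$ as follows. On $[0,2A]$, let $1-F_0(x)=1/(1+x)$. Let $F_1=F_0$ on $[0,A]$, and let
\[
1-F_1(x)=\frac{A-1}{(A+1)(x-1)}\qquad\text{on }[A,2A].
\]
Each distribution spreads its remaining mass uniformly on $[2A,3A]$.

Both virtual values equal $-1$ below $A$ and $2x-3A$ above $2A$. In between, $\varphi_0=-1$ and $\varphi_1=1$. So both distributions are regular. Both have $R^\star\le3$, and hence $\Opt\le3m$. The density ratio is $1$ on $[0,A]$ and $1+O(1/A)$ on the rest, which has mass $1/(1+A)$. The $\chi^2$ divergence is therefore $O(A^{-3})$.

Take $A=C(m+n^{1/3})$ with $C$ large. Then $m/A\le1/4$. By Pinsker's inequality, the two laws of $n-1$ valuations are within $1/4$ in total variation.

Incentive compatibility rules out deviations to a constant false bid, and truthful utility is nonnegative. By Myerson's payment identity~\cite{Mye81}, the revenue under $F_s$ is at most the expected sum of the winners' virtual values. The benchmark for one round is the expectation of the largest $\varphi_s^+$ among the participants. Let $d_s\ge0$ be that largest value minus the virtual value of the winner, if any, in a given round.

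Let $E_i$ be the event that $i$ participates in this round, $v_i\in(A,2A)$, and all other participants have valuations below $A$. These events are disjoint. On $E_i$, we have $d_0\ge1$ if $i$ wins and $d_1\ge1$ otherwise. The allocation is the same function of the valuations, participation and coins under both distributions. Integrating against the minimum of the two joint densities gives
\[
\E_0d_0+\E_1d_1\ge\sum_i\alpha_i\Big(\int_A^{2A}f_0\wedge f_1\Big)\Big(1-\frac14-\frac mA\Big)\ge\frac{cm}A .
\]
This holds in every round, so one of the two losses is at least $c/A$.

For the last claim, take $F=F_0$ with $A=4(1+m)$. The mechanism $\Omega_0$ sells to $i$ on $E_i$, so $\E_0d_0\ge cm/A$. \qed

\section{Proof of Theorem~\ref{thm:short}}

We extract two inequalities from incentive compatibility, and show that a scale-invariant solution of them cannot use any finite positive reserve. Note that $\alpha_i\le1/T\le1/2$. Put $\beta=\alpha^2/2$.

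A \emph{system} is a family of nondecreasing functions $M_b:(0,\infty)\to[0,1]$, indexed by $b\in(0,\infty)^n$. Let $G_b(y)=\prod_{j:\,b_j>y}(1-\alpha_j)$, let $G_b^i$ be the same product without $j=i$, and let
\[
W(x;b)=\int_0^xG_bM_b\Big/\int_0^xG_b .
\]
For $x\le b_i$, the weight $G_b$ may be replaced by $G_b^i$. Call the system \emph{admissible} if the following hold.
\begin{description}
\item[(A)] For every nonempty set $S$ of agents and every $b_{-S}$, the function $y\mapsto W(y;(y_S,b_{-S}))$ is nondecreasing. Here $y_S$ gives the value $y$ to all of $S$.
\item[(B)] If $b_i<v$ and no other coordinate of $b$ lies in $[b_i,v]$, then
\begin{align*}
W(v;(v,b_{-i}))\int_0^vG_b^i\ \ge\ &\int_0^vG_b^i(y)M_b(y\wedge b_i)\,dy\\
&+\beta vG_b^i(v)\big[M_b(\beta v)-M_b(b_i)\big]^+ .
\end{align*}
\end{description}
Call it \emph{invariant} if $M_{2b}(2x)=M_b(x)$ for all $b$ and $x$.

\begin{lemma}\label{lem:adm}
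Let $M_b(x)=\frac1T\sum_t\Pr(r_t<x)$ when the agents always bid $b$ in $\Omega$. This system is admissible.
\end{lemma}

\begin{lemma}\label{lem:rigid}
In an admissible invariant system, let $z=W(1;(1,\dots,1))$. Then $M_b\equiv z$ for every $b$ with distinct coordinates.
\end{lemma}

Let $\LIM$ be a Banach limit, that is, a positive shift-invariant linear extension of the limit to all bounded sequences. It commutes with the integrals above, because Riemann sums converge uniformly over monotone functions with values in $[0,1]$. Conditions (A) and (B) are families of linear inequalities that are unchanged by rescaling. So, with $M$ as in Lemma~\ref{lem:adm}, the system $\LIM_sM_{2^sb}(2^sx)$ is admissible and invariant.

Let $V$ bound the support of $F$, and let $0<\delta<V$. For $b$ with distinct coordinates, Lemma~\ref{lem:rigid} shows that every Banach limit of
\[
e_s(b)=M_{2^sb}(2^sV)-M_{2^sb}(2^s\delta)
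\]
is zero. Every cluster point of the Ces\`aro means of a bounded sequence is one of its Banach limits, so these means tend to zero. By bounded convergence, so do the Ces\`aro means of $\E e_s(b)$, where $b$ is drawn from $F^n$.

Under $F^{(s)}$, a reserve below $2^s\delta$ earns at most $2^s\delta$ more than reserve zero. A reserve in $[2^s\delta,2^sV)$ earns at most $2^sV$, and a higher reserve earns nothing. Hence $\Omega$ earns at most $2^sT(\delta+V\,\E e_s(b))$ more than $\Omega_0$. The benchmark and the revenue of $\Omega_0$ are both proportional to $2^s$. Take the infimum over $s$ and let $\delta\to0$. \qed

\section{Proofs of Lemmas}

\paragraph{Proof of Lemma~\ref{lem:zero}.}
Let $O_k$ be the optimal revenue with $k$ bidders. By the Bulow--Klemperer theorem~\cite{BK96}, reserve zero earns at least $(1-1/k)O_k$ for $k\ge1$. If $\nu$ is the number of participants, the loss in a round is therefore at most $2\E[O_\nu/(\nu+1)]$. Since $O_k$ is nondecreasing, this is at most $2\,\Opt(F)\,\E[1/(\nu+1)]$. Finally,
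\[
\E\frac1{\nu+1}=\int_0^1\prod_i(1-\alpha_is)\,ds\le\frac1m ,
\]
and $\min\{1,2/m\}\le3/(1+m)$. \qed

\paragraph{Proof of Lemma~\ref{lem:stable}.}
Primes refer to the first bid $b$. By (D2), and since $e^{14\eta}\le2$,
\[
h'\le e^{4\eta}h+2\theta\,\one\{D>6\}.
\]
If $D\le6$ on $[b,x]$, then $\mu'[b,x]=0$ and there is nothing to prove. Otherwise choose $x_1\in[b,x]$ with $D(x_1)>6$. By (D3), some sample bid $y$ satisfies $y\le x_1<ny$. The audit picks its owner with probability $1/n$, and $[x_1,e^\kappa x_1]\subseteq[y,n^2y]$. Hence
\begin{equation}\label{eq:audit}
\Pr(b\le a\le e^\kappa x)\ge\frac\kappa{2n\log n}\ge\frac\kappa{n^2}.
\end{equation}

By (D3) again, $\int\one\{D(y)>6\}\,dy/y\le n\log n$. The deviation adds one sample bid to $[b,x]$, located at $b$. Therefore
\[
\mu'[b,x]\le e^{4\eta}\big(\mu[b,x]+h(b)\big)+2\theta(n+\Lambda n\log n).
\]
If $D(b)\le11$, then $h(b)\le2\theta$. Otherwise (D4) gives $h\ge e^{-\eta}h(b)$ on $[b,e^\kappa b]$. Since $\Lambda\kappa=n$, it follows that $h(b)\le(e^\eta/n)\,\mu[b,e^\kappa b]\le\eta\,\mu[b,e^\kappa x]$. In both cases, for large $n$,
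\[
\mu'[b,x]\le e^{5\eta}\mu[b,e^\kappa x]+\theta\Lambda n^2=e^{5\eta}\mu[b,e^\kappa x]+\kappa n^{-4}.
\]
By (D1), $\Pr(b\le r'\le x)=e^{-\mu[0,b)}(1-e^{-\mu'[b,x]})$. Now use \eqref{eq:audit} and the inequality $1-e^{-(\lambda s+t)}\le\lambda(1-e^{-s})+t$, valid for $\lambda\ge1$ and $s,t\ge0$. \qed

\paragraph{Proof of Lemma~\ref{lem:acc}.}
We may assume $g\ge C_0\eps$ for a large absolute constant $C_0$. The sample size $N$ is a sum of independent indicators with mean at least $n(1-e^{-\ell})\ge3\ell n/4$. So $N\ge\ell n/2$ except with probability $C/(\ell n)\le C\eps^2$. Condition on a set of sampled agents of such a size. Then $K/N\le4\eps$.

Let $D$ be computed from the true valuations $y_1>\dots>y_N$ of these agents. By (D2), it is within $4$ of the function that defines $r^i$. Since $1/K\le\eps^2$, we may discard events of probability $C/(g^2K)$.

\emph{Stopping too early.} Write $U_k=1-F(y_k)=\Gamma_k/\Gamma_{N+1}$, where $\Gamma_k=E_1+\dots+E_k$ and the $E_s$ are independent exponentials of mean one. We discard two events. The first is that at most $2K$ of the $U_k$ lie in $[0,g]$. As $Ng\ge4K$, it has probability at most $1/K$ by Chebyshev's inequality. The second is that $\Gamma_l>(1+g/3)l$ for some $l\ge K$. It has probability at most $9/(g^2K)$, by Doob's inequality for the reverse martingale $\Gamma_l/l$.

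Suppose $r^i<\inf I_g$. By (D3) there is a $k$ with $y_k<\inf I_g$ and $D(y_k)>6$. Then $U_k>q^\star$ and $R(U_k)<(1-g)R^\star$. By concavity,
\begin{equation}\label{eq:conc}
R(q)\ge(1-q)R^\star\qquad\text{for }q\ge q^\star .
\end{equation}
Hence $U_k>g$, and so $k-1\ge2K$. Since $\psi(s)=s$ for $s\ge2K$,
\[
D(y_k)=\max_{l\ge k}\frac{l\,y_l}{y_k}-(1+\eps)(k-1).
\]
Thus $l\,y_l/y_k-k>\eps k$ for some $l>k$.

The slope of $R$ on $[U_k,U_l]$ is at most its slope on $[q^\star,U_k]$, which is at most $-gR^\star/U_k\le-gy_k$. Rearranging gives $y_l/y_k\le1-(1+g)(\Gamma_l-\Gamma_k)/\Gamma_l$. Put $\lambda=g/2$ and $X_s=1-(1+\lambda)E_s$. Since $(1+g)/(1+g/3)\ge1+\lambda$, we obtain
\begin{equation}\label{eq:walk}
\sum_{k<s\le l}X_s>\eps k\qquad\text{for some }l>k\ge K .
\end{equation}

To bound the probability of \eqref{eq:walk}, note that for $\lambda\le1/2$,
\[
\E e^{\lambda X_s}=\frac{e^\lambda}{1+\lambda+\lambda^2}\le1,\qquad
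\E e^{-\lambda X_s}=\frac{e^{-\lambda}}{1-\lambda-\lambda^2}\le e^{C\lambda^2}.
\]
Split the integers $k\ge K$ into blocks of length $w=\lceil\lambda^{-2}\rceil$. Suppose \eqref{eq:walk} holds with $k$ in the block starting at $k_0$. Then the walk $X_{k_0+1}+X_{k_0+2}+\cdots$ either exceeds $\eps k_0/2$ at some time, or falls below $-\eps k_0/2$ within $w$ steps. By the maximal inequalities for the two exponential processes, this has probability at most $Ce^{-\lambda\eps k_0/2}$. The sum over all blocks is at most
\[
\frac{Ce^{-\lambda\eps K/2}}{1-e^{-\lambda\eps w/2}}\le C\,\frac g\eps\,e^{-g/(4\eps)}\le\frac{C\eps^2}{g^2}.
\]

\emph{Stopping too late.} Let $q=\max\{q_g,K/(2N)\}$ and $q'=\max\{q^\star,4K/N\}$. Put $x=v(q)$ and $y=v(q')$, so that $y\le x\le x_g$. By \eqref{eq:conc}, $R(q')\ge(1-16\eps)R^\star$.

Both $S(x)$ and $\tilde S=(q/q')S(y)$ have mean $Nq\ge K/2$ and variance at most $Nq$. After discarding an event of probability $C/(g^2K)$, both lie within $gNq/20$ of $Nq$. Then $S(y)\ge2K$, and
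\[
D(x)\ge\frac{R(q')}{R(q)}\,\tilde S-(1+\eps)\psi(S(x)).
\]
If $q=q_g$, the ratio is at least $(1-16\eps)/(1-g)\ge1+g/2$, and
\[
D(x)\ge Nq\big[(1+\tfrac g2)(1-\tfrac g{20})-(1+\eps)(1+\tfrac g{20})\big]\ge gNq/4\ge gK/8 .
\]
If $q=K/(2N)$, then $\psi(S(x))=0$ and $D(x)\ge(1-16\eps)\tilde S\ge K/8$.

In both cases the function that defines $r^i$ is at least $gK/16>10$ at $x$. By (D3), the same holds at some sample bid not exceeding $x$. By \eqref{eq:param},
\[
\frac{\eta gK}{16}\ge\frac{C_0}{1600\,\eps}\ge\log(n/\theta),
\]
so the hazard at that bid is at least $n$. The clock passes it with probability at most $e^{-n}\le\eps^2$. \qed

\paragraph{Proof of Lemma~\ref{lem:adm}.}
Fix $i$ and $b_{-i}$, write $G=G_b^i$, and divide all utilities of $i$ by $\alpha_iT$. By \eqref{eq:u}, his truthful utility with valuation $v$ is $U(v)=\int_0^vG\,M_{(v,b_{-i})}$. Constant false bids are unprofitable. So $U$ is convex, and his expected number of items $X(v)\in[0,1]$, normalized in the same way, is a subgradient. If $v$ is not a rival's valuation, then $X(v)=G(v)M_{(v,b_{-i})}(v)$.

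\emph{Condition (B).} The first term on the right of (B) is the utility of always bidding $b_i$. Modify that strategy by switching to truthful bids the first time the agent participates at a reserve in $[b_i,\beta v)$. In that round he gains at least $(1-\beta)vG(v)$. Afterwards he earns at least zero, so he forgoes at most
\[
\alpha_i(T-1)vG(v)\le(1-\alpha_i)vG(v).
\]
The net gain from a switch is at least $\alpha_ivG(v)/2$. The probability of a switch is at least
\[
\alpha_i\max_t\Pr(b_i\le r_t<\beta v)\ge\alpha_i[M_b(\beta v)-M_b(b_i)]^+ .
\]
Dividing by $\alpha_iT\le1$ gives (B).

\emph{Condition (A).} Let $w(y)=W(y;(y_S,b_{-S}))$. The function $W(x;b)$ is locally Lipschitz in $x$, and $W(b_i;b)=U(b_i)/\int_0^{b_i}G$ is locally Lipschitz in $b_i$, both uniformly in the other variables. Moving the members of $S$ one at a time shows that $w$ is locally Lipschitz.

We use induction on $|S|$. If $S=\{i\}$, then $w'(y)$ has the sign of $M_{(y,b_{-i})}(y)-w(y)\ge0$ almost everywhere.

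Let $|S|\ge2$ and $i\in S$. Let $b'$ give $y+d$ to $i$ and $y$ to the rest of $S$, where $d>0$ is so small that no agent outside $S$ has a valuation in $(y,y+d]$. Let $U$, $X$ and $G$ refer to $b'_{-i}$. Then
\[
U(y)=w(y)\int_0^yG,\qquad U(y+d)\le W(y;b')\int_0^yG+d\,X(y+d).
\]
By convexity, $U(y+d)-U(y)-d\,X(y+d)=o(d)$. Hence $W(y;b')\ge w(y)-o(d)$. The induction hypothesis for $S\setminus\{i\}$ gives $w(y+d)\ge W(y;b')$. So $w'\ge0$ wherever it exists, and $w$ is nondecreasing. \qed

\paragraph{Proof of Lemma~\ref{lem:rigid}.}
We use induction on $n$, keeping $\beta$ fixed. After relabeling, it suffices to treat profiles with $b_1>\dots>b_n$. Put $b_0=\infty$.

By (A) and invariance, $W(y;(y,\dots,y))=z$ for all $y$. Raise agent $k$ to $b_{k-1}$, then these two agents to $b_{k-2}$, and so on. By (A),
\begin{equation}\label{eq:chain}
W(b_k;b)\le W\big(y;(y,\dots,y,b_{k+1},\dots,b_n)\big)\qquad\text{for }y\ge b_1 .
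\end{equation}
In particular, $W(b_n;b)\le z$.

For $1\le k<n$ and fixed $b_{k+1},\dots,b_n$, define a \emph{reduced system} on the first $k$ agents by
\[
M'_{b'}(x)=\LIM_sM_{(b',\,2^{-s}b_{k+1},\dots,2^{-s}b_n)}(x).
\]
It is invariant. It is also admissible, because the removed agents affect the weights only on an interval that shrinks to zero. By induction it equals a constant $z'$ at profiles with distinct coordinates, where
\begin{equation}\label{eq:zprime}
z'=\LIM_sW\big(2^s;(2^s,\dots,2^s,b_{k+1},\dots,b_n)\big).
\end{equation}

\emph{Step 1: $M_b=z$ on $(0,b_n)$.} We first show that $W(b_n;b)=z$. This is already known for $n=1$. For $n\ge2$, use the reduced system with $k=n-1$. Then $z'\ge z$, by \eqref{eq:zprime} and (A).

Let $\omega$ be the limit of $W(y;(b_{-n},y))$ as $y\downarrow0$. By (A), it is also the infimum. Write $M^y=M_{(b_{-n},y)}$, so that $M^y(y)\ge\omega$. For $v<b_{n-1}$ and small $y$, condition (B) gives
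\[
v\,W(v;(b_{-n},v))\ge(v-y-\beta v)\,\omega+\beta v\,M^y(\beta v).
\]
Take $y=2^{-s}b_n$, apply $\LIM$, divide by $v$, and let $v\downarrow0$. The result is $\omega\ge(1-\beta)\omega+\beta z'$. Thus $W(b_n;b)\ge\omega\ge z'\ge z$, and equality holds.

This applies to every decreasing profile, so (B) for agent $n$ gives $M_b(b_n)\le z$. The nondecreasing function $M_b$ has average $z$ on $(0,b_n)$, and so it equals $z$ there. In particular, $M_b\ge z$ everywhere.

\emph{Step 2: moving up one agent at a time.} Let $0\le k<n$, and suppose that $M_b=z$ on $(0,b_{k+1})$ for every decreasing profile. Apply (B) to agent $k+1$ with $v\in(b_{k+1},b_k)$. Its left side is $z\int_0^vG_b^{k+1}$. This forces $M_b(b_{k+1})=z$ and $M_b(\beta v)=z$. Hence $M_b=z$ on $(0,\beta b_k)$ for every decreasing profile. If $k=0$, the lemma is proved.

If $k\ge1$, it follows that the reduced system on $k$ agents has $z'=z$. Then \eqref{eq:chain} and \eqref{eq:zprime} give $W(b_k;b)\le z$. Since $M_b\ge z$, we conclude that $M_b=z$ on $(0,b_k)$. Repeating this step for $k=n-1,\dots,0$ completes the proof. \qed

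\end{document}
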